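\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[$n\times n$-convexifications with nonnegative cross terms]{$n\times n$-convexifications for quadratic optimization with indicator variables and nonnegative cross terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

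\begin{abstract}
Han, G\'omez and Atamt\"urk described the convex hull of a convex quadratic in two nonnegative variables with indicators and a positive cross term. We describe the hull in every dimension, for every matrix with nonnegative entries. It is the epigraph of a separable perspective function whose denominators obey a spectral constraint. We then determine how well small formulations can approximate it. A conic quadratic relaxation in the original variables is accurate within a factor of $2$, whereas the SDP relaxation built from the bivariate hulls has unbounded ratio for $n=3$. Unconditionally, no SDP of polynomial size achieves a smaller constant, even if it is tailored to the matrix. On bipartite support graphs, and on graphs of bounded treewidth, the factor drops to $1+\varepsilon$ with size polynomial in $n$ and $1/\varepsilon$, regardless of conditioning.
\end{abstract}

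\section{Introduction}

Let $\I_n=\{(x,y)\in\{0,1\}^n\times\R^n_+: y_i(1-x_i)=0,\ i\in[n]\}$. We study the problem
\[
\text{(QI)}\qquad \min\{a'x+b'y+y'Qy:(x,y)\in\I_n\}
\]
through its mixed-integer epigraph
\[
\Z_Q=\{(x,y,t)\in\I_n\times\R: t\ge y'Qy\}.
\]
Unless stated otherwise, \emph{$Q$ is positive semidefinite (PSD), with nonnegative entries and a positive diagonal}. Covariance matrices of positively correlated assets and Gram matrices of nonnegative data are of this kind.

For diagonal $Q$, the perspective reformulation gives $\conv(\Z_Q)$ \cite{FG,GL}. Han, G\'omez and Atamt\"urk \cite{HGA} found the hull for $n=2$, where they denote the set by $\Z_+$. From the bivariate hulls they built an SDP relaxation of (QI), called \textsf{OptPairs}, and showed that it dominates the optimal perspective, Shor and optimal rank-one relaxations. Later work refines the bivariate case: De Rosa and Khajavirad \cite{DK} give the hull of $(x,y,yy')$ explicitly, and \cite{AB,ZOY} treat bounded variables. In higher dimension the hull is known for rank-one matrices \cite{AG}, and compact formulations are known for low rank \cite{HG}.

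More is known when the continuous variables are unrestricted in sign. Wei et al.\ \cite{WAGK} express the hull for $Q\succ0$ by one PSD constraint and a polytope of $n\times n$ matrices. Choi et al.\ \cite{CFGHL} obtain exact and approximate formulations for structured matrices from decision diagrams. Fattahi and G\'omez \cite{FaG} obtain probabilistically exact formulations for well-conditioned banded matrices. These results do not describe $\conv(\Z_Q)$, since the constraint $y\ge0$ changes the hull already for $n=2$.

To compare formulations, call a convex set $\mathcal R\supseteq\Z_Q$ a \emph{$\rho$-relaxation} of $\Z_Q$ if
\[
(x,y,t)\in\mathcal R\ \Longrightarrow\ (x,y,\rho t)\in\conv(\Z_Q).
\]
Thus $\rho=1$ means an ideal formulation, and the guarantee holds at all $(x,y)$ at once.

\subsection*{Contributions}

\subsubsection*{1. The convex hull in every dimension}
Theorem~\ref{thm:hull} describes $\conv(\Z_Q)$ for all $n$ by the single inequality $t\ge\sum_i y_i^2/w_i$, where $(x,w)$ ranges over a compact convex set in $\R^{2n}$. The case $n=2$ is the set $\Z_+$ of \cite{HGA}. In comparison with \cite{WAGK}, a vector replaces the matrix variable, the sign constraints are respected, and $Q$ may be singular.

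\subsubsection*{2. Relaxations with dimension-free guarantees}
We give a $2$-relaxation for every $Q$ (Proposition~\ref{prop:two}), and show that \textsf{OptPairs} has no finite guarantee. Theorem~\ref{thm:scheme} gives conic quadratic $(1+\varepsilon)$-relaxations for bipartite, bounded-treewidth and planar support graphs. Their sizes do not depend on the entries of $Q$.

\subsubsection*{3. The factor two is optimal}
The ideal extension of \cite{HGA} would be a small exact formulation for every $Q$. Theorem~\ref{thm:lower} rules this out in a strong form: for each $\rho<2$ there are matrices whose $\rho$-relaxations all need SDP size beyond every quasi-polynomial. No complexity assumption is made.

\subsection*{Outline}
We describe the hull in \S\ref{sec:hull}, construct the relaxations in \S\ref{sec:relax}, and prove the lower bound in \S\ref{sec:lower}. What remains open is stated in \S\ref{sec:end}.

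\subsection*{Notation}
We set $0^2/0=0$ and $a^2/0=\infty$ for $a\ne0$. The \emph{support graph} of $Q$ has vertex set $[n]$ and edge set $E=\{\{i,j\}:i\ne j,\ Q_{ij}\ne0\}$. The convex envelope is $\varphi_Q(x,y)=\inf\{t:(x,y,t)\in\conv(\Z_Q)\}$. We often write a convex combination as the expectation of a random point with finite support.

\section{Convex hull description of $\Z_Q$}\label{sec:hull}

\subsection{A perspective description}
Define
\[
\Omega_Q=\Big\{(x,w)\in\I_n:\ \lambda_{\max}\big(\diag(w)^{1/2}\,Q\,\diag(w)^{1/2}\big)\le1\Big\}.
\]
This set is compact, because it is closed and $w_i\le 1/Q_{ii}$. Its spectral constraint says that
\begin{equation}\label{eq:major}
u'Qu\le\sum_i u_i^2/w_i\qquad\text{for all }u\in\R^n\text{ with }\supp u\subseteq\supp w .
\end{equation}
The next lemma is the Collatz--Wielandt bound in variational form. The same diagonal majorant underlies the multiplicative updates of Lee and Seung \cite{LS}.

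\begin{lemma}\label{lem:var}
For $(x,y)\in\I_n$,
\[
y'Qy=\min\Big\{\sum_i y_i^2/w_i:(x,w)\in\Omega_Q\Big\}.
\]
\end{lemma}

\begin{proof}
If the sum is finite, then $\supp y\subseteq\supp w$, and \eqref{eq:major} shows that the sum is at least $y'Qy$. To attain this value, let $w_i=y_i/(Qy)_i$ on $S=\supp y$ and $w_i=0$ elsewhere. The denominators are positive, since $(Qy)_i\ge Q_{ii}y_i$. For $u$ supported in $S$, nonnegativity of $Q$ gives
\[
u'Qu\le\sum_{i,j\in S}\frac{Q_{ij}}2\Big(\frac{y_j}{y_i}u_i^2+\frac{y_i}{y_j}u_j^2\Big)=\sum_{i\in S}\frac{u_i^2}{w_i}.
\]
Hence $(x,w)\in\Omega_Q$, and $\sum_i y_i^2/w_i=\sum_i y_i(Qy)_i=y'Qy$.
\end{proof}

\begin{theorem}\label{thm:hull}
The set $\conv(\Z_Q)$ is closed, and
\begin{multline*}
\conv(\Z_Q)=\Big\{(x,y,t)\in[0,1]^n\times\R^n_+\times\R:\\
\exists w\text{ s.t. }(x,w)\in\conv(\Omega_Q),\ t\ge\sum_i y_i^2/w_i\Big\}.
\end{multline*}
\end{theorem}

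\begin{proof}
The right-hand side is convex. It is closed because $\conv(\Omega_Q)$ is compact and $y_i^2/w_i$ is lower semicontinuous. By Lemma~\ref{lem:var} it contains $\Z_Q$.

Conversely, take a point $(x,y,t)$ of the right-hand side and write $(x,w)=\sum_k\lambda_k(x^k,w^k)$, a convex combination of points of $\Omega_Q$. If $w_i=0$, then $y_i=0$, and we put $y_i^k=0$. Otherwise put $y_i^k=y_iw_i^k/w_i$. Then $(x^k,y^k)\in\I_n$ and $\sum_k\lambda_ky^k=y$. By \eqref{eq:major},
\[
\sum_k\lambda_k\,(y^k)'Qy^k\le\sum_k\lambda_k\sum_{i:w_i>0}\frac{y_i^2w_i^k}{w_i^2}=\sum_i\frac{y_i^2}{w_i}\le t .
\]
Thus $(x,y,t)\in\conv(\Z_Q)$.
\end{proof}

\begin{remark}
The proof does not use $Q\succeq0$. It also applies if $x$ is restricted to an arbitrary subset of $\{0,1\}^n$, for instance by a cardinality constraint, in both $\Z_Q$ and $\Omega_Q$. The sign condition is necessary. Every description of this form gives an envelope that is nondecreasing in $y$, whereas $\varphi_Q(\one,y)=y'Qy$ is not if $Q\succeq0$ has a negative entry.
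\end{remark}

\begin{example}
For $Q=\one\one'$ the spectral constraint is $\sum_iw_i\le1$, and
\[
\varphi_Q(x,y)=\min\Big\{\sum_i y_i^2/w_i:\ 0\le w\le x,\ \sum_iw_i\le1\Big\}.
\]
This recovers the rank-one hull of \cite{AG} for coefficients of equal sign. For $n=2$, the four pieces found in \cite{HGA} correspond to $w=x$, $w=(1-x_2,x_2)$, $w=(x_1,1-x_1)$ and $w=y/(y_1+y_2)$.
\end{example}

\subsection{Bipartite support graphs}
A key step in \cite{HGA} is that the two indicators should overlap as little as possible. This persists on bipartite graphs. The argument is the monotone coupling familiar from submodular minimization \cite{Bach}; polynomial solvability by submodularity is studied in \cite{HGP}.

Let the support graph have sides $A$ and $B$. Given $x\in[0,1]^n$, let $I_i=[0,x_i)$ for $i\in A$ and $I_i=[1-x_i,1)$ for $i\in B$. The endpoints cut $[0,1)$ into at most $n+1$ intervals $J_k$, of lengths $\lambda_k>0$. Let $S_k=\{i:J_k\subseteq I_i\}$.

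\begin{proposition}\label{prop:bip}
If the support graph is bipartite, then
\[
\varphi_Q(x,y)=\min\Big\{\sum_k\frac{(y^k)'Qy^k}{\lambda_k}:\ \sum_ky^k=y,\ y^k\ge0,\ \supp y^k\subseteq S_k\Big\}.
\]
\end{proposition}

\begin{proof}
A feasible solution writes $(x,y)$ as the combination of the points $(\one_{S_k},y^k/\lambda_k)\in\I_n$ with weights $\lambda_k$. This proves ``$\le$''.

For the converse, realize a random point $(X,Y)$ of $\I_n$ with mean $(x,y)$ as a step function on $[0,1)$. Replace $Y_i$ by its nonincreasing rearrangement for $i\in A$, and by its nondecreasing rearrangement for $i\in B$. This preserves $\E Y_i$ and $\E Y_i^2$. By the rearrangement inequality it does not increase $\E Y_iY_j$ on any edge. Since $\Pr(Y_i>0)\le x_i$, the new $Y_i$ vanishes outside $I_i$. So the vectors $y^k=\int_{J_k}Y$ are feasible, and by Jensen's inequality their cost is at most $\E\,Y'QY$.
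\end{proof}

\section{Conic quadratic relaxations}\label{sec:relax}

\subsection{The general case}

\begin{proposition}\label{prop:two}
The inequalities
\[
t\ge y'Qy,\qquad t\ge\sum_iQ_{ii}\,y_i^2/x_i,\qquad 0\le x\le\one,\qquad y\ge0
\]
define a $2$-relaxation of $\Z_Q$.
\end{proposition}

\begin{proof}
The inequalities are convex. They hold on $\Z_Q$ because the cross terms are nonnegative. Given a solution, draw $X_i\in\{0,1\}$ independently with mean $x_i$. Let $Y_i=X_iy_i/x_i$, with $Y_i=0$ if $x_i=0$. Then $\E(X,Y)=(x,y)$ and
\[
\E\,Y'QY=\sum_iQ_{ii}\frac{y_i^2}{x_i}+\sum_{i\ne j}Q_{ij}y_iy_j\le2t.\qedhere
\]
\end{proof}

The relaxation \textsf{OptPairs} replaces $y'Qy$ by $\langle Q,Y\rangle$, where $Y\succeq yy'$. For each pair $i<j$ it requires a $3\times3$ matrix $W\succeq0$ with $W_{12}=Y_{ij}$ and $W_{33}\ge x_i+x_j-1$, such that for $(l,k)\in\{(1,i),(2,j)\}$,
\[
0\le W_{3l}\le y_k,\qquad
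\begin{pmatrix}Y_{kk}-W_{ll}&y_k-W_{3l}\\ y_k-W_{3l}&x_k-W_{33}\end{pmatrix}\succeq0 .
\]

\begin{example}
Let $n=3$, $Q=\one\one'$, $y=\one$ and $x=\eta\one$ with $0<\eta\le1/2$. Take $Y=\one\one'+(3I-\one\one')/\eta$. For each pair, let $W$ have a zero third row and column, $W_{11}=W_{22}=1+1/\eta$ and $W_{12}=1-1/\eta$. All constraints hold, and $\langle Q,Y\rangle=9$. But $\varphi_Q(x,y)\ge3/\eta$ by Proposition~\ref{prop:two}. So \textsf{OptPairs} is not a $\rho$-relaxation for any finite $\rho$, and neither are the relaxations that it dominates.

Adding the valid constraints $Y_{ij}\ge0$ repairs this. Both inequalities of Proposition~\ref{prop:two} then follow, with $t=\langle Q,Y\rangle$.
\end{example}

\subsection{Structured support graphs}
In Theorem~\ref{thm:hull} the unbounded variables $y$ enter only through the perspective terms. The remaining set $\Omega_Q$ is bounded, so it can be discretized with small \emph{relative} error.

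\begin{theorem}\label{thm:scheme}
Let $\varepsilon\in(0,1]$ and $\Lambda=\varepsilon^{-1}\log(2n/\varepsilon)$. In each case below, $\Z_Q$ has a $(1+\varepsilon)$-relaxation given by $n$ rotated cone constraints and a linear system of the stated size:
\begin{enumerate}
\item[(a)] $O(n\Lambda+|E|\Lambda^2)$, if the support graph is bipartite;
\item[(b)] $n\cdot O(\Lambda)^{k+1}+O(|E|\Lambda^3)$, if it has treewidth $k$;
\item[(c)] $n\cdot(2\Lambda)^{O(1/\varepsilon)}$, if it is planar.
\end{enumerate}
\end{theorem}

Scale $y$ so that $Q_{ii}=1$. Then $Q_{ij}\le1$. Put $\delta=\varepsilon/(1+\varepsilon)$, and let $\bar\alpha$ be the least integer power of $1+\delta$ that is at least $n/\delta$. We use two grids, each with $O(\Lambda)$ elements:
\begin{itemize}
\item $\mathcal A$ consists of the integer powers of $1+\delta$ in $[1/\bar\alpha,\bar\alpha]$;
\item $\mathcal V$ consists of $0$ and the integer powers of $1+\delta$ in $[1/(2n\bar\alpha),1]$.
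\end{itemize}
A \emph{labelling} assigns $v_i\in\mathcal V$ to each vertex, and $\alpha_{ij},\alpha_{ji}\in\mathcal A$ with $\alpha_{ij}\alpha_{ji}=1$ to each edge. For a labelling, set
\[
s_i=1+\sum_{j:\{i,j\}\in E}Q_{ij}\alpha_{ij},\qquad \omega_i=2v_i-v_i^2s_i=\frac{1-(1-v_is_i)^2}{s_i}.
\]

\begin{lemma}\label{lem:label}
\begin{enumerate}
\item[(i)] Take any labelling, and any $x\in\{0,1\}^n$ with $x_i=1$ whenever $v_i>0$. Then $w_i=x_i/s_i$ satisfies $(x,w)\in\Omega_Q$ and $w\ge\omega$.
\item[(ii)] For every $y\ge0$ there is a labelling with $\supp v=\supp y$ such that $\omega_i\ge(1-\delta)\,y_i/(Qy)_i$ for all $i\in\supp y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Summing $2u_iu_j\le\alpha_{ij}u_i^2+\alpha_{ji}u_j^2$ with weights $Q_{ij}$ gives $Q\preceq\diag(s)$, which implies \eqref{eq:major}. Moreover $\omega_i\le1/s_i$, and $\omega_i=0$ if $x_i=0$.

(ii) On each edge choose $\alpha_{ij}\in\mathcal A$ nearest to $y_j/y_i\in[0,\infty]$ on the logarithmic scale, and put $\alpha_{ji}=1/\alpha_{ij}$. If $y_i=y_j=0$, the choice is arbitrary. For $y_i>0$ we get $\alpha_{ij}\le(1+\delta)y_j/y_i+\delta/n$, and hence
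\[
s_i\le(1+\delta)(Qy)_i/y_i .
\]
Since $1\le s_i\le n\bar\alpha$, some $v_i\in\mathcal V$ satisfies $1/(1+\delta)<v_is_i\le1$. Then $\omega_i\ge(1-\delta^2)/s_i$, as required. For $y_i=0$ take $v_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
The linear variables are a probability distribution $\mu_i$ on $\mathcal V$ for each vertex, and a distribution $\mu_{ij}$ of $(v_i,\alpha_{ij})\in\mathcal V\times\mathcal A$ for each ordered edge. We require that $\mu_{ij}$ has first marginal $\mu_i$, and that $\alpha_{ij}$ under $\mu_{ij}$ has the same law as $1/\alpha_{ji}$ under $\mu_{ji}$. The other constraints are
\begin{subequations}
\begin{gather}
\mu_i(v_i>0)\le x_i\le1,\label{eq:lp1}\\
0\le w_i=\E_{\mu_i}[2v_i-v_i^2]-\sum_{j:\{i,j\}\in E}Q_{ij}\,\E_{\mu_{ij}}[v_i^2\alpha_{ij}],\label{eq:lp2}\\
(1+\varepsilon)\,t\ge\sum_iy_i^2/w_i,\qquad y\ge0.\label{eq:lp3}
\end{gather}
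\end{subequations}
Every point of $\Z_Q$ is feasible. Indeed, take point masses at the labelling of Lemma~\ref{lem:label}(ii). Then $w=\omega$, and $\sum_iy_i^2/w_i\le y'Qy/(1-\delta)=(1+\varepsilon)y'Qy$.

Now take any feasible solution. Suppose that there is a random labelling in which $v_i$ has law $\mu_i$ and
\begin{equation}\label{eq:couple}
\E[v_i^2\alpha_{ij}]\le\E_{\mu_{ij}}[v_i^2\alpha_{ij}]\qquad\text{for all ordered edges}.
\end{equation}
By \eqref{eq:lp1} we can add a random binary vector $X$ with mean $x$ such that $X_i=1$ whenever $v_i>0$. Lemma~\ref{lem:label}(i) and \eqref{eq:lp2} then give $(x,\bar w)\in\conv(\Omega_Q)$ with $\bar w\ge\E\,\omega\ge w$. By Theorem~\ref{thm:hull}, $(x,y,(1+\varepsilon)t)\in\conv(\Z_Q)$. It remains to produce the random labelling.

(a) Let $\theta$ be uniform on $[0,1)$. Realize $v_i$ as a nonincreasing function of $\theta$ for $i\in A$, and as a nondecreasing one for $i\in B$. For an edge with $i\in A$, realize $\alpha_{ij}$, with its prescribed law, as a nondecreasing function of $\theta$. Then $\alpha_{ji}=1/\alpha_{ij}$ is nonincreasing and has its prescribed law. On every ordered edge, $v_i^2$ and $\alpha_{ij}$ are oppositely ordered, so \eqref{eq:couple} is the rearrangement inequality.

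(b) Take a tree decomposition of width $k$ with at most $n$ bags. For each bag add a joint distribution of its labels $v_i$. For each edge add a joint distribution of $(v_i,v_j,\alpha_{ij})$ that induces $\mu_{ij}$ and $\mu_{ji}$. Require that the bag distributions have marginals $\mu_i$, that adjacent bags agree on their intersection, and that each edge agrees on $(v_i,v_j)$ with a bag containing it. Point masses remain feasible. Sample $v$ bag by bag along the tree, and then sample each $\alpha_{ij}$ given $(v_i,v_j)$. This gives \eqref{eq:couple} with equality.

(c) Let $h=\lceil1+1/\varepsilon\rceil$. By Baker's layering \cite{Baker}, the vertices split into $h$ classes such that deleting any one class leaves treewidth $O(h)$. For the $l$th class, write the linear system of (b) for the remaining principal submatrix. Use a common vector $x\in[0,1]^n$ and a separate vector $w^l$, extended by zeros. Put $w=\frac1h\sum_lw^l$, and replace $1+\varepsilon$ in \eqref{eq:lp3} by $\rho=(1+\varepsilon)h/(h-1)\le(1+\varepsilon)^2$.

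Deleting vertices does not increase $(Qy)_i$, and each vertex survives in $h-1$ systems. So for a point of $\Z_Q$, Lemma~\ref{lem:label}(ii) gives $w_i\ge y_i/(\rho\,(Qy)_i)$ on $\supp y$, and the point is feasible. Conversely, by (b) each $w^l$ is at most some $\bar w^l$ with $(x,\bar w^l)\in\conv(\Omega_Q)$. Averaging and applying Theorem~\ref{thm:hull} shows that we have a $\rho$-relaxation. Finally, replace $\varepsilon$ by $\varepsilon/3$.
\end{proof}

\section{A lower bound for all SDP relaxations}\label{sec:lower}

An SDP formulation of \emph{size} $s$ is a projection of the solution set of one linear matrix inequality of order $s$. Linear and conic quadratic constraints can be included as diagonal blocks.

\begin{theorem}\label{thm:lower}
For every $\rho\in[1,2)$ there is a constant $c_0>0$ such that the following holds for infinitely many $n$. There is an $n\times n$ PSD matrix $Q$, with nonnegative entries and a positive diagonal, for which every SDP formulation of a $\rho$-relaxation of $\Z_Q$ has size at least $\exp\big(2^{c_0\sqrt{\log n}}\big)$.
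\end{theorem}

We encode a constraint satisfaction problem in a quadratic that charges for inconsistent local assignments, in the spirit of Feige's partition systems \cite{Feige}. We then apply the lifting method of Lee, Raghavendra and Steurer \cite{LRS}, as sharpened by Kothari and Lin \cite{KL}. The matrix must stay fixed while the linear objective varies, so we need a version of their argument for blocks of variables.

Fix $\delta\in(0,1)$ with $\rho(1+\delta)<2-3\delta$, and fix $q=2^h\ge2/\delta$. Identify $\F_q$ with $\{0,1\}^h$ through a basis. All constants below depend only on $\rho$.

\subsection{A system of constraints}
Let $C\subseteq\F_q^K$ be the simplex code of dimension $\ell$. Its words list the values of a linear form on $\F_q^\ell$ at $K=(q^\ell-1)/(q-1)$ pairwise nonproportional nonzero vectors. Thus $|C|\le qK$, and nonzero words of $C^\perp$ have weight at least $3$. Choose $\ell$ so that $qKe^{-\delta^2K/2}\le\delta^2/2$.

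A \emph{constraint} $c$ on $\tau\in\F_q^m$ has a $K$-tuple of distinct variables and a shift $g_c\in\F_q^K$. It requires the restriction $\tau_c$ to lie in $C+g_c$. Call $c$ \emph{close for $\tau$} if some word of $C+g_c$ agrees with $\tau_c$ in more than $\delta K$ positions. Let $\sat(\tau)$ be the fraction of satisfied constraints. The noise operator $T_\theta$ multiplies each parity of $j$ bits by $\theta^j$.

The next lemma is the construction of Grigoriev \cite{Gri}, Schoenebeck \cite{Sch} and Tulsiani \cite{Tul}. We prove it in the form that we need.

\begin{lemma}\label{lem:csp}
There are constants $\beta\in\mathbb N$ and $\gamma>0$ such that, for all large $m$, some system of $\beta m$ constraints has the following properties. Put $p=\lfloor\gamma m/8\rfloor$.
\begin{enumerate}
\item[(i)] For every $\tau$, at most a $\delta^2$ fraction of the constraints are close.
\item[(ii)] There is $D:\{0,1\}^{hm}\to\R$ with $\E D=1$ and $|D|\le2^{hm}$, such that $\E[Dg^2]\ge0$ for all polynomials $g$ of degree at most $p$, and $\E[D\,T_\theta\sat]\ge\theta^{hK}$ for $0<\theta<1$. These expectations are over the uniform distribution.
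\end{enumerate}
\end{lemma}

\begin{proof}
Choose the tuples and shifts uniformly and independently. For fixed $\tau$, each constraint is close with probability at most $\delta^2/2$, by Hoeffding's inequality and the choice of $\ell$. These events are independent. So (i) fails with probability at most $q^me^{-\delta^4\beta m/2}$, which tends to zero for large enough $\beta$.

If $j$ constraints cover fewer than $(K-5/4)j$ variables, then more than $5j/4$ of their $Kj$ positions repeat an earlier variable. For $j\le m/(2K)$, the probability that some $j$ constraints do so is at most
\[
\binom{\beta m}{j}2^{Kj}\Big(\frac{2Kj}{m}\Big)^{5j/4}\le\Big(e\beta\,2^K(2K)^{5/4}(j/m)^{1/4}\Big)^j .
\]
For small $\gamma$, the sum over $1\le j\le\gamma m$ is at most $1/3$. Fix a system that satisfies (i) and in which any $j\le\gamma m$ constraints cover at least $(K-5/4)j$ variables.

A \emph{derivation} is a family $u=(u_c)_c$ of words in $C^\perp$. Its \emph{length} is the number of nonzero $u_c$. Its \emph{sum} $z(u)\in\F_q^m$ is obtained by placing each $u_c$ on the variables of $c$ and adding. Put $\sgn(u)=(-1)^{\Tr\sum_cu_c'g_c}$, where $\Tr$ is the trace to $\F_2$. Suppose that $u$ has length $j\le\gamma m$. At least $(K-5/2)j$ variables occur exactly once in its $j$ constraints, and at most $(K-3)j$ positions carry a zero. Hence
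\begin{equation}\label{eq:weight}
z(u)\text{ has weight at least }j/2 .
\end{equation}
Call $u$ \emph{short} if its length is at most $4p$. By \eqref{eq:weight}, distinct short derivations have distinct sums. With $\chi_z(\tau)=(-1)^{\Tr z'\tau}$, define
\[
D=\sum_{u\text{ short}}\sgn(u)\,\chi_{z(u)} .
\]
Then $\E D=1$ and $|D|\le q^m$.

For vectors $z,z'$ of weight at most $p$, write $z\sim z'$ if $z+z'$ is the sum of a short derivation. This relation is transitive. Indeed, adding two such derivations gives length at most $8p$ and a sum of weight at most $2p$, so the result is short by \eqref{eq:weight}. Signs multiply under this addition. Therefore there are signs $\epsilon_z$ such that $\E[D\chi_z\chi_{z'}]$ equals $\epsilon_z\epsilon_{z'}$ if $z\sim z'$, and equals $0$ otherwise. This matrix is PSD. Every polynomial of degree at most $p$ in the bits is a combination of these $\chi_z$, so $\E[Dg^2]\ge0$.

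Finally, the indicator that $c$ is satisfied is the average of $\sgn(u)\chi_{z(u)}$ over the derivations supported on $c$. These are short, and each character involves at most $hK$ bits. This gives the last inequality.
\end{proof}

\subsection{The matrix}
Fix an integer $L$, to be chosen later. Replace each of the $hm$ bits by a block of $L$ bits, so that each variable $v$ receives a string $\xi_v\in\Sigma=\{0,1\}^{h\times L}$. A \emph{pointer} $\pi\in[L]^{hm}$ selects one bit in every block. It thereby decodes each string for $v$ into an element of $\F_q$, and decodes $\xi\in\Sigma^m$ into $\pi(\xi)\in\F_q^m$.

The indices of $Q$ are the pairs $(c,a)$, where $c$ is a constraint and $a\in\Sigma^K$. Thus $n=\beta m\,2^{hKL}$. In this subsection, $\E$ averages over a uniformly random constraint $c$ and position $i\in[K]$, and $v$ is the variable in that position. For $\sigma\in\Sigma$ let
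\begin{gather*}
x_c=\sum_ax_{c,a},\qquad y_c=\sum_ay_{c,a},\qquad y_{c,i,\sigma}=\sum_{a:a_i=\sigma}y_{c,a},\\
\bar y_{v,\sigma}=\E[y_{c,i,\sigma}\mid v],\qquad\bar y_v=\sum_\sigma\bar y_{v,\sigma}.
\end{gather*}
Define
\begin{equation}\label{eq:Q}
y'Qy=\E\sum_\sigma y_{c,i,\sigma}^2+\E\Big[\bar y_v^2-\sum_\sigma\bar y_{v,\sigma}^2\Big]+\delta\,\E\,y_c^2 .
\end{equation}
Each of the three terms has nonnegative coefficients, and the diagonal is positive. Jensen's inequality gives $\E\sum_\sigma y_{c,i,\sigma}^2\ge\E\sum_\sigma\bar y_{v,\sigma}^2$ for all real $y$, so $Q\succeq0$. Note that $Q$ does not depend on any pointer.

Given $\pi$, call $(c,a)$ \emph{good} if $a$ decodes to a word of $C+g_c$. Let $y_c^\pi$ be the sum of $y_{c,a}$ over the good pairs $(c,a)$.

\begin{lemma}\label{lem:valid}
For every pointer $\pi$, the following inequality is valid for $\Z_Q$:
\[
t\ge(4-2\delta)\,\E\,y_c^\pi-\E\,x_c-1-\delta .
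\]
\end{lemma}

\begin{proof}
Setting $y_{c,a}=0$ on the pairs that are not good leaves the right-hand side unchanged and does not increase $y'Qy$. So assume $y_c^\pi=y_c$. We bound the three terms of \eqref{eq:Q}. First,
\[
\sum_\sigma y_{c,i,\sigma}^2\ge\sum_ay_{c,a}^2\ge2y_c-x_c .
\]

Second, let $\sigma_v$ maximize $\bar y_{v,\sigma}$, and put $\Delta_v=\bar y_v-\bar y_{v,\sigma_v}$. Then
\[
\bar y_v^2-\sum_\sigma\bar y_{v,\sigma}^2\ge\bar y_v\Delta_v\ge\Delta_v^2\ge2\Delta_v-1 .
\]
Let $\tau$ be the decoding of $(\sigma_v)_v$, and let $e_c\in\{0,1\}$ indicate that $c$ is close for $\tau$. If $e_c=0$, every good $a$ has $a_i\ne\sigma_v$ in at least $(1-\delta)K$ positions. Hence
\[
\E\,\Delta_v=\E\sum_{a:a_i\ne\sigma_v}y_{c,a}\ge(1-\delta)\,\E\,y_c-\E[e_cy_c].
\]

Third, $\delta y_c^2-2e_cy_c\ge-e_c/\delta$, and $\E\,e_c\le\delta^2$ by Lemma~\ref{lem:csp}(i). Adding the three bounds proves the claim.
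\end{proof}

\subsection{From a formulation to a factorization}
We use two cited results. The norm $\|\cdot\|$ is the largest operator norm over all values of the argument.

\begin{enumerate}
\item[(F1)] Let $\mathcal R$ have an SDP formulation of size $s$. Let $M$ be a finite matrix whose entries are the values, at points of $\mathcal R$, of affine functions that are nonnegative on $\mathcal R$. Then $M_{\pi\xi}=\langle P_\pi,G_\xi\rangle$ for PSD matrices of order $r=s+1$ \cite{GPT}. If $0\le M\le1$, the factors can be chosen with $\|P\|\,\|G\|\le r$ \cite[Corollary 6.8]{FGPRT}.
\item[(F2)] \cite[Lemma 3.3]{KL} For each $\theta\in(0,1)$ there is $\kappa>0$ with the following property. For every function $G$ from a Boolean cube to the PSD matrices of order $r$, and every integer $p\ge2$, there is a matrix-valued function $H$ with $T_\theta G=HH'$ pointwise, whose Fourier coefficients satisfy
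\[
\sum_J|J|^p\,\|\widehat H(J)\|_F^2\le r\,\|G\|\,(\kappa p\log^2p)^p .
\]
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal R$ be a $\rho$-relaxation of $\Z_Q$ with a formulation of size $s$. By Lemma~\ref{lem:valid}, the affine function
\[
\rho t-(4-2\delta)\,\E\,y_c^\pi+\E\,x_c+1+\delta
\]
is nonnegative on $\mathcal R$ for every $\pi$. For $\xi\in\Sigma^m$, let $x=y$ be the indicator vector of the pairs $(c,\xi_c)$. By \eqref{eq:Q}, $y'Qy=1+\delta$, so $(x,y,1+\delta)\in\mathcal R$. At this point the affine function equals $(4-2\delta)f(\pi(\xi))$, where
\[
f=\zeta-\sat,\qquad\zeta=\frac{\rho(1+\delta)+2+\delta}{4-2\delta}<1 .
\]
In particular $0\le f\le1$. By (F1), $f(\pi(\xi))=\langle P_\pi,G_\xi\rangle$ with $r=s+1$ and $\|P\|\,\|G\|\le r$.

Choose $\theta<1$ with $\eta:=\theta^{hK}-\zeta>0$. Lemma~\ref{lem:csp}(ii) gives $\E[D\,T_\theta f]\le-\eta$. Apply (F2) to $G$, with $p$ as in Lemma~\ref{lem:csp}, and put $U_\pi(\xi)=P_\pi^{1/2}H(\xi)$. Then
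\[
\|U_\pi(\xi)\|_F^2=\langle P_\pi,(T_\theta G)(\xi)\rangle=(T_\theta f)(\pi(\xi)).
\]
From now on $\E$ is over uniform independent $\pi$ and $\xi$. In particular $\E\|U_\pi\|_F^2\le1$.

Let $S_\pi$ be the set of selected bits. Write $U_\pi=U_\pi^-+U_\pi^+$, where $U_\pi^-$ collects the Fourier terms with $|J\cap S_\pi|\le p$. Once the other bits are fixed, the entries of $U_\pi^-$ are polynomials of degree at most $p$ in $\pi(\xi)$. Thus $\E\big[D(\pi(\xi))\|U_\pi^-\|_F^2\big]\ge0$. Also $\E\|U^-_\pi\|_F^2\le1$ by Parseval's identity. The Cauchy--Schwarz inequality now gives
\[
\eta\le2^{hm}\,\E\Big|\|U_\pi\|_F^2-\|U_\pi^-\|_F^2\Big|\le2^{hm+1}\big(\E\|U_\pi^+\|_F^2\big)^{1/2}.
\]
A given set of $p$ bits lies in $S_\pi$ with probability at most $L^{-p}$. Hence
\[
\Pr\big(|J\cap S_\pi|>p\big)\le\binom{|J|}{p}L^{-p}\le\Big(\frac{e|J|}{pL}\Big)^p .
\]
By Parseval's identity and (F2),
\[
\E\|U_\pi^+\|_F^2\le\|P\|\sum_J\Big(\frac{e|J|}{pL}\Big)^p\|\widehat H(J)\|_F^2\le r^2\Big(\frac{e\kappa\log^2p}{L}\Big)^p .
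\]
Combining the last bounds,
\[
r\ge\eta\,2^{-hm-1}\Big(\frac{L}{e\kappa\log^2p}\Big)^{p/2}.
\]
Since $p=\lfloor\gamma m/8\rfloor$, taking $L=\lceil c_1\log^2m\rceil$ with a large constant $c_1$ gives $s\ge e^m$ for all large $m$. Finally, $\log n=O(\log^2m)$, so $m\ge2^{c_0\sqrt{\log n}}$ for some $c_0>0$.
\end{proof}

\section{Conclusions}\label{sec:end}

For nonnegative cross terms, the bivariate hull of \cite{HGA} is the first case of a perspective description that holds in every dimension. Over this class, the best constant ratio achievable by SDP formulations of polynomial size is exactly $2$. Bipartite and bounded-treewidth support graphs admit fully polynomial $(1+\varepsilon)$-relaxations.

Two questions remain. First, on bipartite graphs Proposition~\ref{prop:bip} evaluates the envelope exactly, but our compact formulations have error $\varepsilon>0$. We have not decided whether an exact SDP formulation of polynomial size exists there, even for trees. Second, the size bound in Theorem~\ref{thm:lower} exceeds every quasi-polynomial, but we do not know whether it can be raised to $2^{\Omega(n)}$.

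\end{document}
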